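\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\begin{center}
{\Large\bf Generalized Invariants and Optimal Bounds on Pair Production in Open Fermionic Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf ABSTRACT}
\begin{quotation}
The Lewis-Riesenfeld invariants of a driven fermion field give the number of created pairs as a mode sum over solutions of auxiliary equations, which can rarely be solved. We control this sum without solving them. For any number of Dirac fields with an arbitrary time-dependent mass matrix $M(t)$, the density of pairs and the vacuum decay exponent per unit volume are at most $\frac{1}{8\pi}\int\Tr\dot M^\dagger\dot M\,dt$. For a homogeneous abelian or non-abelian electric field of fixed spatial direction and arbitrary time dependence, they are at most $\frac{1}{12\pi}\int\Tr(gE)^2dt$. These are the lowest-order perturbative values for massless fermions, yet the bounds hold at every coupling strength. Both constants are optimal. For massless fermions and pulses of area below $\pi/2$ the decay exponent is found exactly.
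\end{quotation}

Fermions are created from the vacuum when their couplings change in time. In the early Universe the expansion and the oscillating inflaton make the masses time dependent, and the resulting yield enters estimates of preheating, leptogenesis and relic abundances. In a relativistic heavy ion collision a colour electric field along the beam plays the same role. In both settings the driving is strong and its history is poorly known, so one would like statements about the yield that hold for every history.

A field whose couplings are prescribed from outside is an open system in the sense of Kim, Santana and Khanna \cite{ksk}. They applied the invariant method of Lewis and Riesenfeld \cite{lr} to each mode of a quadratic fermion Hamiltonian (see also \cite{fgv}), and expressed the number of pairs through the solutions of auxiliary equations. They treated the Yukawa coupling as an example and proposed the electromagnetic field as an extension. Nilles, Peloso and Sorbo \cite{nps} gave the Bogoliubov formalism for several mixed fields. These formalisms leave the sum over modes to be done case by case.

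That sum has been studied for particular histories, numerically or in approximations \cite{preheat}, and electric pulses have been optimized numerically \cite{pulse}. Dolgov and Kirilova, and later Dolgov \cite{dolgov}, argued from a semiclassical calculation for a harmonic inflaton that perturbation theory gives an upper limit on fermion production. We know of no earlier proof. Here we prove it for arbitrary histories and any number of fields, and we prove the corresponding statement for electric fields.

For bosons the mode equation is a Schr\"odinger equation in time, and bounds follow from the trace identities of the Korteweg-de Vries equation \cite{zf}. These have recently been applied to graviton production \cite{as}. In the identity with the three-dimensional weight $k^2$, the bound states have a favourable sign and can be dropped. For fermions the mode equation is the non-self-adjoint Zakharov-Shabat problem \cite{zs}, whose complex eigenvalues contribute with either sign. The main work below is to overcome this difficulty.

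We begin with the invariants. Each mode of $N$ Dirac fields carries a column $\hat c$ of $2N$ fermion operators and has the Hamiltonian $\hat H=\hat c^\dagger h(t)\hat c$. The hermitian matrix $h(t)$ has $N$ positive and $N$ negative eigenvalues, and we let $e^\pm_j(t)$ be orthonormal bases of the two spectral subspaces. An operator $\hat{\cal O}=\psi(t)^\dagger\hat c$ satisfies $i\partial_t\hat{\cal O}+[\hat{\cal O},\hat H]=0$ exactly when
\begin{equation}
i\dot\psi=h(t)\psi . \label{aux}
\end{equation}
Let $U(t)$ be the propagator of eq.~(\ref{aux}), with $U(0)=1$. Since it is unitary, the invariants
\begin{equation}
\hat B_j(t)=[U(t)e^+_j(0)]^\dagger\hat c,\qquad
\hat D_j^\dagger(t)=[U(t)e^-_j(0)]^\dagger\hat c \label{inv}
\end{equation}
obey the canonical anticommutation relations. The state annihilated by all $\hat B_j(t)$ and $\hat D_j(t)$ is the Slater determinant of the vectors $U(t)e_j^-(0)$. Up to a phase it is the evolved initial vacuum.

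At time $T$ we count particles with respect to $h(T)$. If the background is constant before $0$ and after $T$, this is the usual in-out definition. Put $\beta_{ij}=e_i^+(T)^\dagger U(T)e_j^-(0)$. The mean number of pairs in the mode is $\nu=\Tr\beta^\dagger\beta$, and the probability of finding no pair is
\begin{equation}
e^{-F}=\bigl|\det[e_i^\pm(T)^\dagger U(T)e_j^\pm(0)]\bigr|^2=\det(1-\beta^\dagger\beta). \label{F}
\end{equation}
The two choices of sign agree by unitarity, and clearly $\nu\le F$. We denote by $n$ and $W$ the sums of $\nu$ and $F$ over modes, per unit volume. Thus $n$ is the density of pairs, and $W$ is the vacuum decay exponent, that is, twice the imaginary part of the effective action per unit volume.

We consider two systems. The first has the mass term $-\bar\Psi_LM(t)\Psi_R+{\rm h.c.}$, where $M(t)$ is any complex $N\times N$ matrix. With $z=\pm|{\bf k}|$ for the two helicities,
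\begin{equation}
h=\begin{pmatrix}z&M^\dagger(t)\\ M(t)&-z\end{pmatrix},\qquad
W=\frac1{2\pi^2}\int_{-\infty}^\infty z^2F\,dz . \label{hM}
\end{equation}
In the second, fields of a common constant mass $m\ge0$ couple to a vector potential along the third axis. The potential is a hermitian $N\times N$ matrix $A(t)$ that includes the charge, so $gE=-\dot A$. The matrix $\boldsymbol\alpha_\perp\cdot{\bf k}_\perp+\gamma^0m$ anticommutes with $\alpha_3$ and has the square $u=\rho^2={\bf k}_\perp^2+m^2$. The Dirac Hamiltonian therefore splits into two equal blocks, and with $k=k_3$,
\begin{equation}
h=\sigma_3\,(k-A(t))+\rho\,\sigma_1,\qquad
W=\frac1{4\pi^2}\int_{m^2}^\infty du\int_{-\infty}^\infty F\,dk . \label{hA}
\end{equation}

\medskip\noindent{\it Theorem.} Let $M$ and $A$ be absolutely continuous on $[0,T]$ with square integrable derivatives. Then for the system (\ref{hM})
\begin{equation}
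n\le W\le\frac1{8\pi}\int_0^T\Tr\dot M^\dagger\dot M\,dt, \label{thM}
\end{equation}
and for the system (\ref{hA})
\begin{equation}
n\le W\le\frac1{12\pi}\int_0^T\Tr\dot A^2\,dt . \label{thA}
\end{equation}
Neither constant can be lowered, even in the bound on $n$.

\medskip
Nothing is assumed about the size of the backgrounds, their end values, or their commutators at different times. The proof has five steps.

\medskip\noindent{\it Reduction to Smooth Pulses.} Let $X$ stand for $M$ or $A$. Continue $X$ linearly to zero over $[-\tau,0]$ and $[T,T+\tau]$, and by zero beyond. This adds $O(1/\tau)$ to $\int\Tr\dot X^\dagger\dot X\,dt$. Since $h^2\ge z^2$ in eq.~(\ref{hM}) and $h^2\ge u$ in eq.~(\ref{hA}), almost every mode has a gap at zero energy throughout.

The adiabatic theorem \cite{asy} states that, along a smooth path of hermitian matrices with such a gap, the propagator carries the initial negative spectral projection to the final one in the limit of slow traversal. Applied to the two ramps, it shows that $e^{-F}$ for the extended background tends to its original value as $\tau\to\infty$.

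Next convolve the extended background with a smooth probability density of compact support, so narrow that the change has $L^1$ norm at most $1/\tau$. This changes the propagator by $O(1/\tau)$ and does not increase $\int\Tr\dot X^\dagger\dot X\,dt$. For the resulting pulses $F_\tau\to F$ in $[0,\infty]$ for almost every mode, and Fatou's lemma gives $W\le\liminf W_\tau$. After relabelling the time interval, it is therefore enough to prove the inequalities for smooth backgrounds with compact support in $(0,T)$.

\medskip\noindent{\it A Trace Identity.} This step follows the standard Riccati method of soliton theory \cite{zf,zs}. We give the details because we need it for matrices, and with uniform errors. Let $V(t)$ be a smooth complex $2N\times2N$ matrix with compact support in $(0,T)$ and with $N\times N$ blocks $V_{ij}$. Let $U(t;z)$ be the propagator of $h=z\sigma_3+V$ for complex $z$, and define the entire function
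\[
a(z)=\det\bigl[e^{izT}U_{11}(T;z)\bigr].
\]
Write $\nabla Y=-i\dot Y+V_{22}Y-YV_{11}$. As long as $U_{11}$ is invertible, $w=U_{21}U_{11}^{-1}$ satisfies $w(0)=0$ and
\begin{equation}
2zw=V_{21}+\nabla w-wV_{12}w,\qquad i\dot U_{11}=(z+V_{11}+V_{12}w)U_{11}. \label{ric}
\end{equation}
The first equation has a formal solution $\sum_{l\ge1}w_l(2z)^{-l}$, with
\[
w_1=V_{21},\qquad w_2=\nabla V_{21},\qquad w_3=\nabla^2V_{21}-V_{21}V_{12}V_{21}.
\]
The difference $r$ between $w$ and the first four terms of the series obeys
\[
\dot r=2izr+O(\|r\|+\|r\|^2+|z|^{-4}),\qquad r(0)=0.
\]
For $\Im z\ge0$ and $t\ge0$ we have $|e^{2izt}|\le1$, so Gronwall's inequality gives $r=O(|z|^{-4})$ for large $|z|$. Hence $w$ stays bounded and $U_{11}$ stays invertible on $[0,T]$. Liouville's formula, applied to the second equation in (\ref{ric}), now gives
\begin{equation}
\ln a(z)=-i\sum_{l=0}^3\frac{C_l}{(2z)^l}+O(|z|^{-4}),\qquad \Im z\ge0, \label{asym}
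\end{equation}
where $C_0=\int\Tr V_{11}\,dt$ and $C_l=\int\Tr V_{12}w_l\,dt$. The estimate is uniform when $V$ and its first four derivatives range over a bounded set.

Now let $V$ be hermitian. Then $\nabla$ is symmetric for the product $\int\Tr Y_1^\dagger Y_2\,dt$, so $C_0,\dots,C_3$ are real and
\begin{equation}
C_3=\int\Tr\bigl[(\nabla V_{21})^\dagger\nabla V_{21}-(V_{21}^\dagger V_{21})^2\bigr]dt . \label{C3}
\end{equation}
For real $z\neq0$, eq.~(\ref{F}) reads $F=-\ln|a|^2$. By eq.~(\ref{asym}), $a$ has finitely many zeros in the closed upper half plane. Let $z_j$ be those with $\Im z_j>0$, repeated according to their order. The function
\[
f(z)=iC_0+\ln\Bigl[a(z)\prod_j\frac{z-\bar z_j}{z-z_j}\Bigr]
=\frac{f_1}z+\frac{f_2}{z^2}+\frac{f_3}{z^3}+O(|z|^{-4})
\]
is analytic for $\Im z>0$. On the real axis it has at worst logarithmic singularities, and $\Re f=-F/2$. The coefficients $f_l$ are imaginary, and $f_3=-\frac i8C_3+\frac{2i}3\sum_j\Im z_j^3$. Integrating $z^2f$ around a half disc of radius $R$ gives
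\[
\int_{-R}^Rz^2f\,dz-2Rf_2+i\pi f_3=O(1/R).
\]
The real part of this relation yields, as $R\to\infty$,
\begin{equation}
\int_{-\infty}^\infty z^2F\,dz=\frac\pi4C_3-\frac{4\pi}3\sum_j\Im z_j^3 . \label{sum}
\end{equation}

\medskip\noindent{\it The Mass Matrix.} For the system (\ref{hM}) we have $V_{11}=V_{22}=0$ and $V_{21}=M$, so
\[
C_3=\int\Tr\bigl[\dot M^\dagger\dot M-(M^\dagger M)^2\bigr]dt .
\]
Zeros near the imaginary axis increase the right side of eq.~(\ref{sum}). We show that the quartic term always compensates for them:
\begin{equation}
-\sum_j\Im z_j^3\le\frac3{16}\int\Tr(M^\dagger M)^2dt . \label{key}
\end{equation}

Eq.~(\ref{aux}) can be written as $L\psi=z\psi$, where $L=i\sigma_3\partial_t-\sigma_3V$ acts on the whole time axis. We first turn the zeros into eigenvalues of $L$, keeping their multiplicities. By the Smith normal form of the analytic matrix $U_{11}(T;z)$ near $z_j$, there are analytic vectors $x_1(z),\dots,x_N(z)$, independent at $z_j$, with
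\[
U_{11}(T;z)x_l(z)=O\bigl((z-z_j)^{d_l}\bigr),
\]
where $\sum_ld_l$ is the order of the zero. Consider the solution with initial value $(x_l(z),0)$. For $t\le0$ it equals $(e^{-izt}x_l,0)$, and for $t\ge T$ it equals
\[
\bigl(e^{-iz(t-T)}U_{11}(T;z)x_l,\ e^{iz(t-T)}U_{21}(T;z)x_l\bigr).
\]
Its first $d_l$ Taylor coefficients at $z=z_j$ therefore decay exponentially as $t\to\pm\infty$, and they form a Jordan chain of $L$. The chains are linearly independent because their eigenvectors are.

Next, $U(T;\bar z)^\dagger U(T;z)=1$ and $\det U=1$. Jacobi's identity for complementary minors then gives $\det U_{22}(T;z)=\overline{\det U_{11}(T;\bar z)}$. The same construction with initial values $(0,x_l(z))$ thus gives chains of the same total length at $\bar z_j$.

All these chains span a finite-dimensional space of smooth, exponentially decaying functions that is invariant under $L$. Choose an orthonormal basis $\phi_i$ of it in which $L$ is triangular, as is done for complex Schr\"odinger operators in \cite{flls}. Then $\langle\phi_i,L^2\phi_i\rangle=\zeta_i^2$, where $\zeta_i$ runs through all the $z_j$ and all the $\bar z_j$. Since $i\sigma_3\partial_t$ is symmetric and $\sigma_3V$ is antihermitian, the cross terms drop out of the real part:
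\[
\Re\zeta_i^2=\Re\langle L^\dagger\phi_i,L\phi_i\rangle=\|\dot\phi_i\|^2-\|V\phi_i\|^2
=\langle\phi_i,S\phi_i\rangle ,
\]
where $S=-\partial_t^2-V^2$ is self-adjoint.

Let $x_-=\max(-x,0)$. Laptev and Weidl \cite{lw} proved the sharp Lieb-Thirring inequality
\[
\Tr(-\partial_t^2-Q)_-^{3/2}\le\frac3{16}\int\Tr Q^2\,dt
\]
for square integrable, nonnegative matrix potentials $Q(t)$ of any size. We take $Q=V^2={\rm diag}(M^\dagger M,MM^\dagger)$. The function $x_-^{3/2}$ is convex, so Jensen's inequality and the orthonormality of the $\phi_i$ give
\begin{equation}
2\sum_j(\Re z_j^2)_-^{3/2}\le\sum_i\langle\phi_i,S_-^{3/2}\phi_i\rangle
\le\Tr S_-^{3/2}\le\frac38\int\Tr(M^\dagger M)^2dt . \label{LT}
\end{equation}
Finally, for $z=\xi+i\eta$ with $\eta>0$,
\begin{equation}
-\Im z^3=\eta^3-3\xi^2\eta\le(\Re z^2)_-^{3/2}. \label{elem}
\end{equation}
Indeed, the left side is negative if $\xi^2\ge\eta^2$. Otherwise put $x=\xi^2/\eta^2$ and use $(1-x)^{3/2}\ge1-\frac32x\ge1-3x$. Eqs.~(\ref{LT}) and (\ref{elem}) prove (\ref{key}). Inserting it in eq.~(\ref{sum}) gives $\int z^2F\,dz\le\frac\pi4\int\Tr\dot M^\dagger\dot M\,dt$, which is (\ref{thM}).

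\medskip\noindent{\it The Electric Field.} Here we continue analytically in the transverse variable $u$. For complex $k$ and $\omega\ne0$, put $u=\rho^2=\omega^2-k^2$. The free Hamiltonian $h_0=k\sigma_3+\rho\sigma_1$ has the eigenvalues $\pm\omega$ and the projections $P_{\pm\omega}=\frac12(1\pm h_0/\omega)$. Let $a(k,\omega)$ be the determinant of $e^{i\omega T}P_\omega U(T)$ on the range of $P_\omega$. Equivalently,
\[
a(k,\omega)=\det\bigl(e^{i\omega T}\,{\rm tr}_2[P_\omega U(T)]\bigr),
\]
where ${\rm tr}_2$ is the trace over the Pauli indices. Conjugation by $\sigma_3$ shows that this expression is even in $\rho$, so $\omega^Na$ is entire in $(k,\omega)$.

Put $c=k/\omega$ and $s=\rho/\omega$. A complex rotation about $\sigma_2$ brings $h$ to the form $\omega\sigma_3+V$ with $V=(s\sigma_1-c\sigma_3)A$, and $a(k,\omega)$ becomes the function $a(z)$ of the second step at $z=\omega$. With $I_l=\int\Tr A^l\,dt$ and $J=\int\Tr\dot A^2dt$, and after total derivatives are dropped,
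\[
C_0=-cI_1,\quad C_1=s^2I_2,\quad C_2=2cs^2I_3,\quad C_3=s^2J+s^2(4c^2-s^2)I_4 .
\]
At fixed $u$ the first four $k$-derivatives of $\omega$ are $c$, $s^2/\omega$, $-3cs^2/\omega^2$ and $3s^2(4c^2-s^2)/\omega^3$. Eq.~(\ref{asym}) thus takes the form
\begin{equation}
\ln a=-i\sum_{l=1}^4\frac{(-1)^lI_l}{l!}\frac{\partial^l\omega}{\partial k^l}
-\frac{iuJ}{8\omega^5}+O(|\omega|^{-4}). \label{asA}
\end{equation}
This holds for large $|\omega|$ with $\Im\omega\ge0$, uniformly for bounded $c$ and $s$.

For real $k$ and $\Im u\ge0$, take $\omega=\sqrt{k^2+u}$ in the closed first quadrant, and set $\ell(k,u)=\ln|a(k,\omega)|$. For $u>0$ we have $\ell=-F/2$. We need four further properties of $\ell$.

(a) {\it For real $k$ and $y>0$,}
\begin{equation}
\ell(k,iy)\le\frac1\pi\int_{-\infty}^\infty\frac{y\,\ell(k,u)}{u^2+y^2}\,du . \label{pois}
\end{equation}
The function $G=a\,(1+i/\omega)^{-N}$ is analytic for $\Im u>0$ and continuous up to the real axis. It is bounded, by eq.~(\ref{asA}). Hence $\ln|G|$ is at most the Poisson integral of its boundary values \cite{garnett}. The harmonic function $\ln|1+i/\omega|$ vanishes at infinity and has only a logarithmic boundary singularity at $u=-k^2$, so it equals its Poisson integral. Adding $N$ times this function gives (\ref{pois}).

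(b) {\it As $y\to\infty$,}
\begin{equation}
\int\ell(k,iy)\,dk=-\frac J{6y}+O(y^{-3/2}). \label{large}
\end{equation}
For $u=iy$ we have $|\omega|^4=k^4+y^2$ and $|c|,|s|\le1$. So eq.~(\ref{asA}) applies for all $k$, and its remainder integrates to $O(y^{-3/2})$. The real part of the term $l=1$ is $-I_1\Im c$, which is odd in $k$ and integrable. The term $l=2$ integrates to the imaginary number $-iI_2$, and the terms $l=3,4$ integrate to zero. Finally $\int u\,\omega^{-5}dk=4/(3u)$, which gives (\ref{large}).

(c) {\it For $\kappa>0$, and with a constant $K$ depending only on $A$,}
\begin{equation}
\int\max\{\ell(k,-\kappa^2),0\}\,dk\le K(1+\kappa). \label{plus}
\end{equation}
Put $\Lambda=1+(|k|+\kappa)/|\omega|$. For $t\ge0$ the matrix $e^{i\omega t}e^{-ih_0t}=P_\omega+e^{2i\omega t}P_{-\omega}$ has norm at most $\Lambda$. The Dyson series then gives
\[
\|e^{i\omega T}U(T)\|\le\Lambda\exp\Bigl(\Lambda\int\|A\|\,dt\Bigr),
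\]
and hence $\ell\le{\rm const}\cdot\Lambda$. Since $|\omega|^2=|k^2-\kappa^2|$, the integral of $\Lambda$ over $|k|\le2\kappa+k_0$ is $O(1+\kappa)$ for any fixed $k_0$. Choose $k_0$ so large that eq.~(\ref{asA}) applies for $|k|>2\kappa+k_0$, where $c$ and $s$ are bounded independently of $\kappa$. There $k$, $u$ and $\omega$ are real, so every explicit term is imaginary and $\ell=O(k^{-4})$. This proves (\ref{plus}).

(d) {\it For $\kappa>0$,}
\begin{equation}
\int\ell(k,-\kappa^2)\,dk=0 . \label{zero}
\end{equation}
The mechanism is the one behind the trace identities of the self-adjoint Zakharov-Shabat problem \cite{zs}: there are no zeros at complex $k$. For $\rho=i\kappa$ we have $\sigma_3h=k-A-\kappa\sigma_2$, so every solution of eq.~(\ref{aux}) satisfies
\begin{equation}
\frac d{dt}\,\psi^\dagger\sigma_3\psi=2\,(\Im k)\,\psi^\dagger\psi . \label{flux}
\end{equation}
For $\Im k>0$ let $\tilde\omega=\sqrt{k^2-\kappa^2}$ be the branch with $\Im\tilde\omega>0$. If $a(k,\tilde\omega)$ vanished, $U(T)$ would map a nonzero vector in the range of $P_{\tilde\omega}$ into the range of $P_{-\tilde\omega}$. The corresponding solution would decay as $t\to\pm\infty$, contradicting eq.~(\ref{flux}).

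So $\ln a(k,\tilde\omega)$ is analytic for $\Im k>0$, and by eq.~(\ref{asA}) it equals $iI_1+O(|k|^{-2})$ at infinity. Because $\omega^Na$ is entire, its unbounded singularities on the real axis are finite in number and logarithmic. Cauchy's theorem applied to $\ln a-iI_1$ gives $\int\ln|a(k,\tilde\omega)|\,dk=0$.

On the real axis $\tilde\omega=\omega$ for $k>-\kappa$, while $\tilde\omega=-\omega$ for $k<-\kappa$. It remains to check that $|a(k,-\omega)|=|a(k,\omega)|$ in the second range. There $h_0$ has distinct real eigenvalues and is hermitian for the form $\psi^\dagger\sigma_3\psi$. Its two eigenvectors in $\mathbb C^2$ are therefore orthogonal for this form, with norms of opposite sign. By eq.~(\ref{flux}), $U(T)$ preserves the form. In the normalized eigenbasis its blocks thus satisfy
\[
U_{11}^\dagger U_{11}=1+U_{21}^\dagger U_{21},\qquad U_{22}U_{22}^\dagger=1+U_{21}U_{21}^\dagger .
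\]
Hence $|\det U_{11}|=|\det U_{22}|$, which completes the proof of (\ref{zero}).

Now integrate (\ref{pois}) over $k$. By (c), and because $\ell\le0$ for $u>0$, the positive part of the integrand is integrable in $(k,u)$. We may therefore exchange the integrations. By (d) the half line $u<0$ contributes nothing, and (b) gives
\[
\int_0^\infty\frac{y^2\,du}{u^2+y^2}\int F\,dk\le\frac{\pi J}3+O(y^{-1/2}).
\]
Monotone convergence as $y\to\infty$ yields $\int_0^\infty du\int F\,dk\le\pi J/3$. Since $F\ge0$, restricting to $u>m^2$ proves (\ref{thA}).

\medskip\noindent{\it Optimality.} It suffices to take $N=1$, since multiples of the identity give the same ratios for every $N$. Fix $m\ge0$, and let $M=m+\epsilon q(t)$ or $A=\epsilon q(t)$, with $q$ real, smooth and supported in $(0,T)$. Write $\hat q(\Omega)=\int q\,e^{i\Omega t}dt$. For a mode of unperturbed energy $\omega$, first-order perturbation theory shows that $\nu/\epsilon^2$ tends to $z^2|\hat q(2\omega)|^2/\omega^2$ in the first case and to $u|\hat q(2\omega)|^2/\omega^2$ in the second. By Fatou's lemma,
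\[
\liminf_{\epsilon\to0}\frac n{\epsilon^2}\ge\frac1{8\pi^2}\int_{2m}^\infty\Phi(v)\,\Omega^2|\hat q(\Omega)|^2d\Omega,
\qquad v=\sqrt{1-4m^2/\Omega^2},
\]
with $\Phi=v^3$ and $\Phi=v(1-v^2/3)$ respectively. On the other hand,
\[
\int\dot q^2dt=\frac1\pi\int_0^\infty\Omega^2|\hat q(\Omega)|^2d\Omega .
\]
Take $q=\chi(t)\cos\Omega_0t$ with a fixed envelope $\chi$, and let $\Omega_0\to\infty$. The normalized weight $\Omega^2|\hat q|^2$ then concentrates where $v\to1$. The ratio of the two right sides tends to $\Phi(1)/8\pi$, which is $1/8\pi$ or $1/12\pi$. This completes the proof of the theorem.

\medskip
We turn to three applications.

\medskip\noindent{\it Pulses of Small Area.} Let $V$ be hermitian with $\int\|V_{21}\|\,dt<\pi/2$. Then $a(z)$ has no zeros for $\Im z\ge0$; for $N=1$ this is the threshold of Klaus and Shaw \cite{ks}. To see it, take a nonzero solution $(\psi_1,\psi_2)$ with $\psi_2(0)=0$. It satisfies
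\[
\frac d{dt}|\psi_1|\ge-\|V_{21}\|\,|\psi_2|,\qquad \frac d{dt}|\psi_2|\le\|V_{21}\|\,|\psi_1| .
\]
The angle $\arctan(|\psi_2|/|\psi_1|)$ grows at a rate of at most $\|V_{21}\|$ and cannot reach $\pi/2$, so $\psi_1(T)\ne0$. For a smooth mass pulse of compact support with $\int\|M\|\,dt<\pi/2$, eq.~(\ref{sum}) therefore gives the exact value
\begin{equation}
W=\frac1{8\pi}\int\Tr\bigl[\dot M^\dagger\dot M-(M^\dagger M)^2\bigr]dt .
\end{equation}

The same argument applies to a massless Dirac field in a smooth abelian potential ${\bf A}(t)$ of compact support and {\it arbitrary} polarization, provided that $\int|{\bf A}|\,dt<\pi/2$. After reversing ${\bf k}$ for one of them, the two Weyl components have $h=\boldsymbol\sigma\cdot({\bf k}\mp{\bf A})$. Put ${\bf k}=z\hat{\bf k}$ with $z$ real, and take the unit vector $\hat{\bf k}$ as the third axis. Then $V_{22}=-V_{11}=\pm A_\parallel$ and $V_{21}=\mp(A_1+iA_2)$, and eq.~(\ref{C3}) becomes
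\[
C_3=\int\Bigl[\dot{\bf A}_\perp^2\pm4A_\parallel\,\hat{\bf k}\cdot({\bf A}\times\dot{\bf A})
+4A_\parallel^2{\bf A}_\perp^2-|{\bf A}_\perp|^4\Bigr]dt .
\]
Averaged over $\hat{\bf k}$, the four terms give $\frac23\dot{\bf A}^2$, $0$, $\frac8{15}|{\bf A}|^4$ and $-\frac8{15}|{\bf A}|^4$. The variables $(z,\hat{\bf k})$ cover momentum space twice, which cancels the factor two from the Weyl components. Hence
\begin{equation}
W=\frac{4\pi}{(2\pi)^3}\cdot\frac\pi4\cdot\frac23\int\dot{\bf A}^2dt=\frac1{12\pi}\int\dot{\bf A}^2dt . \label{exact}
\end{equation}
For these pulses the lowest order of perturbation theory is exact. In particular, the bound on $W$ in (\ref{thA}) is attained.

\medskip\noindent{\it Yukawa Coupling and the Expanding Universe.} For $M=m+g\phi(t)$ the theorem gives
\[
n\le\frac{g^2}{8\pi}\int_0^T\dot\phi^2dt .
\]
If $\phi=\phi_0\cos m_\phi t$ and $T$ is a whole number of periods, the right side is $\Gamma n_\phi T$. Here $\Gamma=g^2m_\phi/8\pi$ is the tree-level width for decay into massless fermions, and $n_\phi=m_\phi\phi_0^2/2$ is the inflaton number density. This is the upper limit argued for in \cite{dolgov}, now established for all $g\phi_0$ and $m$.

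In a spatially flat universe with scale factor $R(t)$ and physical mass matrix $\mu(t)$, the rescaled field obeys eq.~(\ref{hM}) in conformal time, with $M=R\mu$. In cosmic time, the physical density of pairs therefore satisfies
\begin{equation}
n_{\rm phys}(T)\le\frac1{8\pi R(T)^3}\int_0^TR\,\Tr\Bigl[\frac{d(R\mu)^\dagger}{dt}\frac{d(R\mu)}{dt}\Bigr]dt .
\end{equation}
For one field of constant mass $m$ in de Sitter space with Hubble rate $H$, this gives $n_{\rm phys}\le m^2H/24\pi$ at all times.

\medskip\noindent{\it Schwinger Effect.} For electrons in a linearly polarized homogeneous field, the theorem determines the best possible yield at fixed $\int E^2dt$. The supremum of $n/\int E^2dt$ over all pulses is $e^2/12\pi$, whatever the mass. For comparison, the massless limit of Schwinger's constant-field decay rate \cite{schwinger} is $e^2E^2/24\pi$, half of the bound. For quarks in a longitudinal colour field, with generators normalized by $\Tr t^at^b=\delta^{ab}/2$, each flavour obeys $n\le(g^2/24\pi)\int E^aE^a\,dt$. The colour orientation of the field may change arbitrarily in time.

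\medskip
Two extensions follow at once. First, constant entries of $M$ do not appear on the right side of (\ref{thM}). A driven fermion may thus be mixed, through constant mass terms, with an environment of any number of other fermions, and the bound on the total yield is unchanged.

Second, the initial state need not be the vacuum. Suppose that the density operator is a function of the number operators built from the invariants (\ref{inv}), as is the one proposed in \cite{ksk}. The initial one-particle density matrix of each mode then splits into blocks $0\le\gamma_\pm\le1$ on the positive and negative subspaces. With $\alpha_{ij}=e_i^+(T)^\dagger U(T)e_j^+(0)$, the final number of particles is
\[
\Tr\alpha\gamma_+\alpha^\dagger+\Tr\beta\gamma_-\beta^\dagger\le\Tr\gamma_++\nu .
\]
The right sides of (\ref{thM}) and (\ref{thA}) therefore bound the increase of the particle density at any initial temperature and chemical potential.

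The theorem concerns prescribed homogeneous backgrounds, and it bounds the number of pairs, not their energy. It does not cover a mass and an electric field that vary simultaneously, or a strong field whose direction rotates. Eq.~(\ref{exact}) suggests that (\ref{thA}) holds for every polarization, but we have not proved this.

\begin{thebibliography}{99}
\bibitem{ksk} S. P. Kim, A. E. Santana and F. C. Khanna, hep-th/9910189.
\bibitem{lr} H. R. Lewis and W. B. Riesenfeld, J. Math. Phys. {\bf 10} (1969) 1458.
\bibitem{fgv} F. Finelli, A. Gruppuso and G. Venturi, Class. Quantum Grav. {\bf 16} (1999) 3923.
\bibitem{nps} H. P. Nilles, M. Peloso and L. Sorbo, JHEP {\bf 04} (2001) 004, hep-th/0103202.
\bibitem{preheat} P. B. Greene and L. Kofman, Phys. Lett. B {\bf 448} (1999) 6; M. Peloso and L. Sorbo, JHEP {\bf 05} (2000) 016; H. E. Logan, D. Stolarski and F. Yasin, arXiv:2604.07326.
\bibitem{pulse} C. Kohlf\"urst, M. Mitter, G. von Winckel, F. Hebenstreit and R. Alkofer, arXiv:1212.1385.
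\bibitem{dolgov} A. D. Dolgov and D. P. Kirilova, Sov. J. Nucl. Phys. {\bf 51} (1990) 172; A. D. Dolgov, hep-ph/0112253.
\bibitem{zf} V. E. Zakharov and L. D. Faddeev, Funct. Anal. Appl. {\bf 5} (1971) 280.
\bibitem{as} Y. A. Ageeva and M. A. Stepanov, arXiv:2612.00124.
\bibitem{zs} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP {\bf 34} (1972) 62; L. D. Faddeev and L. A. Takhtajan, {\it Hamiltonian Methods in the Theory of Solitons} (Springer, 1987).
\bibitem{asy} T. Kato, J. Phys. Soc. Japan {\bf 5} (1950) 435; J. E. Avron, R. Seiler and L. G. Yaffe, Commun. Math. Phys. {\bf 110} (1987) 33.
\bibitem{flls} R. L. Frank, A. Laptev, E. H. Lieb and R. Seiringer, Lett. Math. Phys. {\bf 77} (2006) 309, math-ph/0605017.
\bibitem{lw} A. Laptev and T. Weidl, Acta Math. {\bf 184} (2000) 87.
\bibitem{garnett} J. B. Garnett, {\it Bounded Analytic Functions} (Academic Press, 1981), Ch. II.
\bibitem{ks} M. Klaus and J. K. Shaw, SIAM J. Math. Anal. {\bf 34} (2003) 759.
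\bibitem{schwinger} J. Schwinger, Phys. Rev. {\bf 82} (1951) 664.
\end{thebibliography}

\end{document}
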